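\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\frg}{\mathfrak g}
\newcommand{\bi}{\mathbf i}
\newcommand{\cA}{\mathcal A}
\newcommand{\hy}{\hat y}
\newcommand{\kp}{k^{(+)}}
\newcommand{\km}{k^{(-)}}
\newcommand{\lp}{l^{(+)}}

\title{\textbf{\large Monomial Orders for Polyhedral Realization of Crystal Bases:\\
Counterexamples to the Fang--Fourier--Littelmann Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polyhedral realization of $B(\infty)$ is the monoid of lowest exponents of the regular functions on a maximal unipotent group, for one particular monomial order. Fang, Fourier and Littelmann attached such an `essential monoid' to every birational sequence of roots and every monomial order. The main conjecture of their theory says that it is always finitely generated. We disprove this conjecture. For the sequence given by an arbitrary reduced word, finite generation holds for all orders if and only if the Lie algebra is of type ${\rm A}_1,\dots,{\rm A}_4$ or ${\rm B}_2$. Outside ten small types it fails on an open cone of weight orders, and for almost all of these the Newton--Okounkov body is not a rational polytope. In large rank it also fails for every enumeration of the positive roots. Furthermore, we show that the Pl\"ucker algebra of a large Grassmannian has no finite SAGBI basis for some monomial order.
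\end{abstract}

\section{Introduction}

Kashiwara's embedding \cite{K} identifies the crystal $B(\infty)$ with a set ${\rm Im}(\Psi_\iota)$ of integer vectors, which depends on a sequence $\iota$ of indices. Nakashima and Zelevinsky \cite{NZ} described this set, under a positivity condition, by inequalities built from certain linear functions $\beta_k$. Kanakubo and Nakashima \cite{KN} introduced adapted sequences and found the inequalities explicitly in the classical types; see \cite{Ka} for later developments.

For a simple Lie algebra $\frg$ this realization belongs to a larger family. A reduced word gives coordinates $t_1,\dots,t_N$ on a maximal unipotent group $U$, and ${\rm Im}(\Psi_\iota)$ is the set of lowest exponents of the elements of $\CC[U]$ for a degree reverse lexicographic order \cite{FN}. Fang, Fourier and Littelmann \cite{FFL} allowed any \emph{birational sequence} of roots in place of the reduced word, and other monomial orders. Their \emph{essential monoids} parametrize monomial bases of all irreducible representations. They include the string, Lusztig, Nakashima--Zelevinsky and Feigin--Fourier--Littelmann--Vinberg parametrizations. When such a monoid is finitely generated, it gives a toric degeneration of the flag variety.

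It is therefore natural to ask whether the polyhedral nature of these parametrizations is a general phenomenon. The main conjecture of the theory predicts that it is.

\vspace{2mm}
\noindent
\textbf{Conjecture} (\cite{FFL}; \cite[Conjecture 1]{FFGW}). \emph{The essential monoid is finitely generated for every birational sequence and every monomial order. In particular, the associated Newton--Okounkov bodies are rational polytopes.}
\vspace{2mm}

In this article we show that both assertions are false.
\begin{itemize}
\item For a reduced word, finite generation holds for all orders exactly in the types ${\rm A}_1,\dots,{\rm A}_4$ and ${\rm B}_2$ (Theorem \ref{thm1}).
\item For adapted words outside the types ${\rm A}_n$ and ${\rm B}_2$, a counterexample is obtained just by permuting the variables in the order which gives the polyhedral realization (Theorem \ref{thm2}).
\item Outside ten small types, the failure occurs on an open cone of weights, and irrational Newton--Okounkov bodies appear (Theorem \ref{thm3}).
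\item In large rank, the conjecture fails for every enumeration of the positive roots. The algebra of maximal minors of a generic $15\times21$ matrix has no finite SAGBI basis for some monomial order (Theorem \ref{thm4}).
\end{itemize}

For example, let $\frg$ be of type ${\rm G}_2$ and $\iota=(\cdots,2,1,2,1,2,1)$. To obtain ${\rm Im}(\Psi_\iota)$, one selects from each homogeneous element of $\CC[U]$ the terms of highest degree in $t_1$, then in $t_2$, and so on. If one starts with $t_3$ instead, the resulting monoid maps onto
\begin{equation}\label{intro-eq}
\{(u_1,u_2)\in\ZZ^2\mid u_1+u_2>0\}\ \cup\ \{(m,-m)\mid m\in\ZZ_{\geq0}\},
\end{equation}
which is not finitely generated.

Our proof uses the fact that the functions $\beta_k$ encode the cluster structure of Berenstein, Fomin and Zelevinsky \cite{BFZ}. We project the essential monoid onto the monoid of lowest exponents of a cluster algebra of rank two. We then compute the latter from the greedy basis of Lee, Li and Zelevinsky \cite{LLZ}.

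Let us mention the closest earlier work. The valuations given by $g$-vectors of seeds are studied in \cite{GHKK,FO} and lead to toric degenerations; see \cite{HKL} for the types ${\rm A}_4$ and ${\rm B}_2$. The positive half of Theorem \ref{thm1} follows from this circle of ideas and is included to show sharpness. Subalgebras without a finite SAGBI basis go back to \cite{RS}. The idea of looking at valuations beyond the accumulation of mutations comes from the example of a nodal plane cubic in \cite[Sect.~6]{LXZ}. Speyer and Sturmfels \cite{SS} showed that the maximal minors themselves need not form a SAGBI basis, and Bruns and Conca \cite{BC} studied experimentally how they extend to SAGBI bases for various orders.

The article is organized as follows. Sect.2 recalls essential monoids, the polyhedral realization and the seeds of reduced words. The main results are stated in Sect.3. In Sect.4 we compute the lowest exponents in rank two and construct the projection. Sect.5 contains the proofs of the main results.

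\section{Polyhedral realization and essential monoids}

\subsection{Notations}

Let $\frg$ be a complex simple Lie algebra with index set $I$, simple roots $\alpha_i$, simple coroots $h_i$ and Cartan integers $a_{ij}=\langle h_i,\alpha_j\rangle$. Let $G$ be the simply connected group, $B$ the Borel subgroup of the positive roots, and $U$ the unipotent radical of the opposite Borel subgroup. We put $N=\dim U$. For a positive root $\gamma$ we fix a root vector $f_\gamma$ of weight $-\gamma$. For a dominant integral weight $\lambda$, let $v_\lambda\in V(\lambda)$ be a highest weight vector of the irreducible module. The standard basis of $\ZZ^N$ is $e_1,\dots,e_N$, and $[a]_+=\max(a,0)$.

An \emph{order} $\prec$ on $\ZZ^N$ means a total order invariant under translations. It extends uniquely to $\QQ^N$. It is a \emph{monomial order} if $e_k\succ0$ for all $k$. It \emph{refines} $\theta\in\RR^N$ if $\theta\cdot x<\theta\cdot x'$ implies $x\prec x'$. For a non-zero Laurent polynomial $F=\sum_xc_xt^x$ we set
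\[
\nu(F):=\min{}_{\prec}\{x\mid c_x\neq0\},\qquad
\omega_\theta(F):=\min\{\theta\cdot x\mid c_x\neq0\}.
\]
Both extend to valuations on $\CC(t_1,\dots,t_N)$, and $\omega_\theta=\theta\cdot\nu$ when $\prec$ refines $\theta$. For a vector space $E$ of functions, we abbreviate $\nu(E\setminus\{0\})$ to $\nu(E)$.

\subsection{Essential monoids}

A sequence $S=(\gamma_N,\dots,\gamma_1)$ of positive roots is \emph{birational} if the map
\[
y_S:\CC^N\to U,\qquad y_S(t)=\exp(t_Nf_{\gamma_N})\cdots\exp(t_1f_{\gamma_1})
\]
is birational. Every enumeration of the positive roots is birational. So is $(\alpha_{i_N},\dots,\alpha_{i_1})$ for a reduced word $\bi=(i_N,\dots,i_1)$ of the longest element $w_0$; we denote this sequence by $\bi$ as well. All reduced words below are reduced words of $w_0$. We set
\[
R:=y_S^*\CC[U],\qquad
R(\lambda):=\{\,t\mapsto\langle\varphi,y_S(t)v_\lambda\rangle\mid\varphi\in V(\lambda)^*\}\subset R .
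\]

\begin{defn}[\cite{FFL}]
Let $\prec$ be a monomial order. We define the \emph{essential monoids}
\begin{align*}
\Gamma(S,\prec)&:=\{(\lambda,x)\mid x\in\nu(R(\lambda))\},\\
\Gamma(S,\prec,\lambda)&:=\{(d,x)\mid d\in\ZZ_{\geq0},\ x\in\nu(R(d\lambda))\},\\
\Gamma_\infty(S,\prec)&:=\nu(R).
\end{align*}
The \emph{Newton--Okounkov body} $\Delta(S,\prec,\lambda)$ is the closure of $\bigcup_{d\geq1}\frac1d\nu(R(d\lambda))$.
\end{defn}

Note that $x\in\nu(R(\lambda))$ if and only if $f_{\gamma_N}^{x_N}\cdots f_{\gamma_1}^{x_1}v_\lambda$ is not a linear combination of such vectors with smaller exponents.

\begin{lem}\label{reduce}
Let $\lambda$ be regular.
\begin{enumerate}
\item[(i)] If $\Gamma(S,\prec)$ or $\Gamma(S,\prec,\lambda)$ is finitely generated, then so is $\Gamma_\infty(S,\prec)$.
\item[(ii)] If $\Delta(S,\prec,\lambda)$ is a rational polytope, then the closed cone spanned by $\Gamma_\infty(S,\prec)$ is rational polyhedral.
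\end{enumerate}
\end{lem}

\begin{proof}
In the embedding $G/B\subset\mathbb P(V(\lambda))$, the big cell $U$ is the locus where the coefficient of $v_\lambda$ is non-zero. Hence $R=\bigcup_dR(d\lambda)$, and both monoids in (i) map onto $\Gamma_\infty(S,\prec)$. The closed cone in (ii) is spanned by the vertices of the polytope.
\end{proof}

\subsection{Polyhedral realization of $B(\infty)$}

Let $\bi$ be a reduced word. We denote by $\kp$ and $\km$ the next and the previous position carrying the letter $i_k$. If there is no next position, we put $\kp=\infty$ and $x_\infty=0$. As in \cite{NZ}, we consider the linear functions
\begin{equation}\label{beta}
\beta_k(x):=x_k+\sum_{k<l<\kp}a_{i_ki_l}x_l+x_{\kp}\qquad(x\in\ZZ^N,\ 1\leq k\leq N).
\end{equation}

For a permutation $\sigma$ of $\{1,\dots,N\}$, let $\prec_\sigma$ be the following degree reverse lexicographic order. We first compare total degrees. In case of a tie, $x\prec_\sigma x'$ if $x_{\sigma(r)}>x'_{\sigma(r)}$ for the first $r$ at which these entries differ. By \cite{FN}, the monoid $\Gamma_\infty(\bi,\prec_{\rm id})$ is the polyhedral realization ${\rm Im}(\Psi_\iota)$, where $\iota=(\cdots,i_N,\dots,i_1)$.

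Following \cite{KN}, we call $\bi$ \emph{adapted} if the letters $i$ and $j$ alternate in $\bi$ whenever $a_{ij}<0$. For example, if the Coxeter number $h$ is even, the $(h/2)$-th power of a bipartite Coxeter word is an adapted reduced word.

\subsection{Seeds associated with reduced words}

A position $k$ is \emph{exchangeable} if $\kp\leq N$, and \emph{frozen} otherwise. A \emph{seed} consists of a cluster $(z_1,\dots,z_N)$ and a matrix $(b_{lk})$ whose columns are indexed by the exchangeable positions. We put $\hy_k:=\prod_lz_l^{b_{lk}}$. The mutation at $k$ is given by (see \cite{FZ4})
\begin{align}
z_k'&=z_k^{-1}(1+\hy_k)\prod_lz_l^{[-b_{lk}]_+},\label{mut-z}\\
b'_{lm}&=\begin{cases}-b_{lm}&\text{if }k\in\{l,m\},\\
b_{lm}+[b_{lk}]_+[b_{km}]_+-[-b_{lk}]_+[-b_{km}]_+&\text{otherwise},\end{cases}\label{mut-b}\\
\hy'_k&=\hy_k^{-1},\qquad
\hy'_m=\hy_m\,\hy_k^{[b_{km}]_+}(1+\hy_k)^{-b_{km}}\quad(m\neq k).\label{mut-y}
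\end{align}

The system (\ref{beta}) is unitriangular. Thus we can define Laurent monomials $z_1,\dots,z_N$ in $t_1,\dots,t_N$, and a seed, by
\begin{equation}\label{seed}
t^x=\prod_{l=1}^Nz_l^{-\beta_l(x)}\quad(x\in\ZZ^N),\qquad b_{lk}:=\beta_l(e_{\kp}-e_k).
\end{equation}
For this seed we have $\hy_k=t_k/t_{\kp}$, so the matrix has full rank. Explicitly, $b_{\kp k}=1$, $b_{\km k}=-1$, and for $i_l\neq i_k$
\begin{equation}\label{b-explicit}
b_{lk}=\begin{cases}
a_{i_li_k}&\text{if }k<l<\kp<\lp,\\
-a_{i_li_k}&\text{if }l<k<\lp<\kp .
\end{cases}
\end{equation}
All other entries are zero.

The first formula of (\ref{seed}) is the Chamber Ansatz \cite{BZ}. It says that the $z_l$ are the chamber minors composed with the twist automorphism of $U^\circ:=U\cap Bw_0B$. We transport the cluster structure of \cite{BFZ} by this automorphism and obtain the following.

\begin{thm}[{\cite[Theorem 2.10, Proposition 2.26]{BFZ}, \cite{SW}}]\label{bfz}
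\
\begin{enumerate}
\item[(i)] The ring $\cA:=y_\bi^*\CC[U^\circ]$ is the upper cluster algebra of the seed $(\ref{seed})$, with the frozen variables inverted. That is, it consists of the functions which are Laurent polynomials in every cluster, and it contains all cluster variables.
\item[(ii)] The seeds of different reduced words, regarded as seeds in $\CC(U)$, are mutation equivalent.
\item[(iii)] In the types ${\rm A}_1,\dots,{\rm A}_4$ and ${\rm B}_2$ there are only finitely many seeds.
\end{enumerate}
\end{thm}

The ring $\cA$ is a localization of $R$. A unit of $\cA$ is a Laurent monomial in every cluster, so it is a scalar times a monomial in the frozen variables. Hence each element of $\cA$ becomes an element of $R$ after multiplication by such a monomial. From now on, a seed means one which is mutation equivalent to (\ref{seed}).

\begin{lem}\label{val}
Let $(z_1,\dots,z_N)$ be the cluster of a seed.
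\begin{enumerate}
\item[(i)] For every order, $\nu(z_1),\dots,\nu(z_N)$ is a basis of $\ZZ^N$.
\item[(ii)] The map $\theta\mapsto(\omega_\theta(z_1),\dots,\omega_\theta(z_N))$ is a piecewise linear homeomorphism of $\RR^N$. It commutes with positive scalars and restricts to a bijection of $\ZZ^N$.
\item[(iii)] The numbers $\omega_\theta(\hy_k)$ do not change when a multiple of $(1,\dots,1)$ is added to $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
All three claims hold for the seed (\ref{seed}), and we use induction on the number of mutations. Mutations preserve the rank of the matrix, so $\hy_k$ is a non-trivial monomial in the variables $z_l$ with $l\neq k$. Thus $\nu(\hy_k)\neq0$, and $\nu(1+\hy_k)$ is $0$ or $\nu(\hy_k)$. By (\ref{mut-z}), $\nu(z_k')+\nu(z_k)$ is an integral combination of the $\nu(z_l)$ with $l\neq k$. This gives (i).

Each $\hy_k$ is a ratio of polynomials in $t$ with positive coefficients. Therefore $\omega_\theta(1+\hy_k)=\min(0,\omega_\theta(\hy_k))$, and (ii) and (iii) follow from (\ref{mut-z}) and (\ref{mut-y}).
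\end{proof}

\section{Finite generation of essential monoids}

\begin{defn}
A monomial order $\prec$ is \emph{bad} for $S$ if $\Gamma_\infty(S,\prec)$ is not finitely generated.
\end{defn}

By Lemma \ref{reduce}, if $\prec$ is bad, then neither $\Gamma(S,\prec)$ nor any $\Gamma(S,\prec,\lambda)$ with $\lambda$ regular is finitely generated.

\begin{thm}\label{thm1}
Let $\bi$ be any reduced word.
\begin{enumerate}
\item[(i)] If $\frg$ is of type ${\rm A}_1,{\rm A}_2,{\rm A}_3,{\rm A}_4$ or ${\rm B}_2$, then $\Gamma(\bi,\prec)$ is finitely generated for every monomial order.
\item[(ii)] In all other types there is $\theta\in\ZZ_{>0}^N$ such that every monomial order refining $\theta$ is bad for $\bi$.
\end{enumerate}
\end{thm}

In particular, the conjecture already fails for lexicographic orders with integral weights. For adapted words the orders can be given explicitly.

\begin{thm}\label{thm2}
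Let $\bi$ be an adapted reduced word, and let $i\in I$ satisfy $\sum_{j\neq i}a_{ij}a_{ji}=3$. Let $k$ be an occurrence of $i$ which is neither the first nor the last one. Then every monomial order refining $(2,\dots,2)-e_k$ is bad for $\bi$. So is every order $\prec_\sigma$ with $\sigma(1)=k$.
\end{thm}

A node $i$ as above exists in all types except ${\rm A}_n$ and ${\rm B}_2$. In these types $h$ is even and $h\geq6$, so the power of a bipartite Coxeter word satisfies the hypothesis.

\begin{thm}\label{thm3}
Suppose that $\frg$ is not of type ${\rm A}_1,\dots,{\rm A}_5,{\rm B}_2,{\rm B}_3,{\rm C}_3,{\rm D}_4$ or ${\rm G}_2$. For every reduced word $\bi$ there is a non-empty open cone $\Theta\subset\RR_{>0}^N$ with the following properties.
\begin{enumerate}
\item[(i)] Every monomial order refining an element of $\Theta$ is bad for $\bi$.
\item[(ii)] For all $\theta\in\Theta$ outside a set of measure zero, every order $\prec$ refining $\theta$ and every regular $\lambda$, the body $\Delta(\bi,\prec,\lambda)$ is not a rational polytope.
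\end{enumerate}
\end{thm}

For an enumeration of the positive roots one always has $\Gamma_\infty(S,\prec)=\ZZ_{\geq0}^N$. Nevertheless the conjecture fails here too. Recall that a \emph{SAGBI basis} of a subalgebra of a polynomial ring is a subset whose initial monomials generate the monoid of all initial monomials of the subalgebra.

\begin{thm}\label{thm4}
\
\begin{enumerate}
\item[(i)] Let $r\geq15$ and $s\geq r+6$. There is a monomial order for which the algebra generated by the maximal minors of a generic $r\times s$ matrix has no finite SAGBI basis.
\item[(ii)] Suppose that the Dynkin diagram of $\frg$ contains ${\rm A}_{35}$. For every enumeration $S$ of the positive roots, there is a monomial order $\prec$ such that $\Gamma(S,\prec)$ is not finitely generated.
\end{enumerate}
\end{thm}

The four theorems are proved in Sect.5.

\begin{ex}
Let $\frg$ be of type ${\rm G}_2$ and $\bi=(2,1,2,1,2,1)$. Theorem \ref{thm2} applies with $k=3$. For every monomial order refining $(2,2,1,2,2,2)$, the proof gives a linear map from $\Gamma_\infty(\bi,\prec)$ onto the monoid (\ref{intro-eq}). The same holds in type ${\rm D}_4$ with central node $2$, for $\bi=(4,3,1,2,4,3,1,2,4,3,1,2)$ and $k=5$.
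\end{ex}

\begin{rem}
We do not decide whether $\Delta(\bi,\prec,\lambda)$ is a rational polytope for the integral weights in Theorem \ref{thm1} (ii). In the five types of Theorem \ref{thm1} (i) we treat only reduced words. The sizes in Theorem \ref{thm4} are not claimed to be optimal.
\end{rem}

\section{Lowest exponents in rank two}

\subsection{The greedy basis}

Let $b,c$ be positive integers with $bc\geq4$. We define $X_m\in\CC(X_1,X_2)$ for $m\in\ZZ$ by
\begin{equation}\label{rank2}
X_{m-1}X_{m+1}=\begin{cases}1+X_m^b&\text{if $m$ is odd},\\ 1+X_m^c&\text{if $m$ is even}.\end{cases}
\end{equation}
Let $A(b,c)$ be the algebra generated by the $X_m$. It equals $\bigcap_m\CC[X_m^{\pm1},X_{m+1}^{\pm1}]$ by \cite{BFZ}. Its \emph{cluster monomials} are the products $X_m^\alpha X_{m+1}^{\alpha'}$ with $\alpha,\alpha'\geq0$. We call $a=(a_1,a_2)\in\ZZ_{>0}^2$ \emph{imaginary} if
\[
Q(a):=ca_1^2-bca_1a_2+ba_2^2\leq0 ,
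\]
and we put
\[
P(a):=(ba_2-a_1,\,-a_2),\qquad P'(a):=(-a_1,\,ca_1-a_2).
\]

\begin{thm}[{\cite[Theorem 1.7, Remark 1.9, Proposition 4.1]{LLZ}}]\label{llz}
The algebra $A(b,c)$ has a basis consisting of the cluster monomials and of one element $X[a]$ for each imaginary $a$. As a Laurent polynomial in $X_1,X_2$, the element $X[a]$ has as its Newton polygon the triangle with vertices $-a$, $P(a)$, $P'(a)$.
\end{thm}

In \cite{LLZ} the support of $X[a]$ is bounded by a quadrilateral with these three vertices and the fourth vertex $0$. The condition $Q(a)\leq0$ says exactly that $0$ lies in the triangle.

\subsection{The monoid of lowest exponents}

We consider real numbers $p,q>0$ such that
\begin{equation}\label{cond}
D:=bp^2-bcpq+cq^2<0,\qquad\text{or}\qquad bc=4\ \text{ and }\ D=0 .
\end{equation}
For any $bc\geq4$, the pair $(p,q)=(c,2)$ satisfies (\ref{cond}), since then $D=c(4-bc)$.

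\begin{prop}\label{prop2}
Assume $(\ref{cond})$. Let $\prec$ be an order on $\ZZ^2$ refining $(-p,-q)$, and put $M:=\nu(A(b,c))$.
\begin{enumerate}
\item[(i)] The elements of the basis in Theorem \ref{llz} have pairwise distinct lowest exponents.
\item[(ii)] The monoid $M$ is not finitely generated.
\item[(iii)] If $p/q$ is irrational, then the closed cone spanned by $M$ is not rational.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $u_m:=\nu(X_m)$ and $d_m:=(p,q)\cdot u_m$, so that $d_1=p$ and $d_2=q$. If $d_m>0$, then $u_m\prec0$, and (\ref{rank2}) gives
\begin{equation}\label{cheb}
u_{m-1}+u_{m+1}=bu_m\quad(m\text{ odd}),\qquad
u_{m-1}+u_{m+1}=cu_m\quad(m\text{ even}).
\end{equation}
The substitutions $p\mapsto cq-p$ and $q\mapsto bp-q$ preserve $D$. They also preserve positivity, because
\[
bp(cq-p)=cq^2-D>0,\qquad cq(bp-q)=bp^2-D>0 .
\]
By induction, $d_m>0$ and (\ref{cheb}) hold for all $m$.

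Let $Q^+(u):=c\xi_1^2+bc\xi_1\xi_2+b\xi_2^2$ for $u=(\xi_1,\xi_2)$. It follows from (\ref{cheb}) that $\det(u_m,u_{m+1})=1$, and that for $m$ odd
\[
Q^+(\alpha u_m+\alpha'u_{m\pm1})=c\alpha^2+bc\alpha\alpha'+b\alpha'^2 .
\]
So the cones spanned by $u_m,u_{m+1}$ follow one another counterclockwise, and $Q^+$ is positive on them away from $0$. As $bc\geq4$, the form $Q^+$ vanishes on a real line, which these cones never cross. Hence they do not overlap. Thus distinct cluster monomials have distinct lowest exponents. The non-zero ones lie in the connected component $\Omega$ of $\{Q^+>0\}$ which contains $(1,0)$ and $(0,1)$.

Now let $a$ be imaginary. Both $P(a)$ and $P'(a)$ are smaller than $-a$, so $\nu(X[a])$ is the smaller of $P(a)$ and $P'(a)$. We have
\[
Q^+(P(a))=Q^+(P'(a))=Q(a)\leq0 ,
\]
so these non-zero vectors are not in $\Omega$. The maps $P$ and $P'$ are injective. The second entry of $P(a)$ is negative, while that of $P'(a)$ is positive. This proves (i). In particular, $M$ is the set of lowest exponents of the basis elements.

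\vspace{1mm}
\noindent
(ii), (iii) Put $a^*:=(bp,cq)$ and $s^*:=cq/bp$. Then $Q(a^*)=bcD\leq0$. For an imaginary $a$ of slope $s=a_2/a_1$, we have $P(a)-P'(a)=(ba_2,-ca_1)$, and therefore
\begin{equation}\label{choice}
\nu(X[a])=P(a)\ \text{ if }s>s^*,\qquad \nu(X[a])=P'(a)\ \text{ if }s<s^* .
\end{equation}
All imaginary $a$ of slope $s^*$ make one and the same choice between $P(a)$ and $P'(a)$, because the differences $P(a)-P'(a)$ are positively proportional.

\vspace{1mm}
\noindent
\underline{Case 1. $bc=4$ and $D=0$.}
Here $Q^+=c\ell^2$ with $\ell(u)=\xi_1+\frac b2\xi_2$, and $\Omega=\{\ell>0\}$. The numbers $\ell(u_m)$ are bounded and the $u_m$ turn monotonically. So, as $m\to\pm\infty$, their directions tend to the two opposite rays of the line $\ell=0$. Every imaginary $a$ has slope $s^*$, so the vectors $\nu(X[a])$ all lie on one of these two rays. Hence the cone spanned by $M$ is not closed, and $M$ is not finitely generated. In this case $p/q$ is rational.

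\vspace{1mm}
\noindent
\underline{Case 2. $D<0$.}
The inequality $Q(1,s^*)<0$ implies $b-1/s^*>0$ and $c-s^*>0$. Set
\[
\ell(u):=\xi_1+(b-1/s^*)\xi_2,\qquad \ell'(u):=(c-s^*)\xi_1+\xi_2 .
\]
These forms vanish at $P(a^*)$ and $P'(a^*)$ respectively, where $Q^+<0$. So both are positive on $\Omega$. If $s\geq s^*$, then $\ell(P(a))=a_2(1/s^*-1/s)\geq0$. If $s\leq s^*$, then
\[
\ell(P'(a))\geq a_1\bigl((b-1/s^*)(c-s^*)-1\bigr)=-a_1Q(1,s^*)/s^*>0 .
\]
Thus $\ell\geq0$ on $M$, and a non-zero element of $M$ with $\ell=0$ must be $\nu(X[a])=P(a)$ with $s=s^*$. In the same way $\ell'\geq0$ on $M$, and a non-zero element with $\ell'=0$ must be $\nu(X[a])=P'(a)$ with $s=s^*$.

All rational slopes close to $s^*$ are slopes of imaginary vectors. By (\ref{choice}), the closed cone spanned by $M$ is therefore $\{\ell\geq0,\ \ell'\geq0\}$. Its extremal rays pass through $P(a^*)$ and $P'(a^*)$. At most one of them contains a non-zero element of $M$, so $M$ is not finitely generated. If $p/q$ is irrational, then so is $s^*$, and both rays are irrational.
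\end{proof}

If $b=c=2$ and $p=q$, then $u_m=(2-m,m-1)$ and $P(a)=-P'(a)=(a_1,-a_1)$. So $M$ is the monoid (\ref{intro-eq}), up to exchanging the coordinates.

\subsection{Projection of the essential monoid}

\begin{prop}\label{proj}
Let $\bi$ be a reduced word. Suppose that a seed has exchangeable positions $k,m$ with
\[
b_{mk}=c>0,\qquad b_{km}=-b<0,\qquad bc\geq4 .
\]
Let $\theta\in\RR_{>0}^N$ be such that
\[
p:=\omega_\theta(\hy_m)/b,\qquad q:=-\omega_\theta(\hy_k)/c
\]
are positive and satisfy $(\ref{cond})$. Then for every order $\prec$ refining $\theta$, there is a linear map $\pi:\ZZ^N\to\ZZ^2$ which maps $\Gamma_\infty(\bi,\prec)$ onto a monoid $M$ as in Proposition \ref{prop2}.

In particular $\prec$ is bad. If $p/q$ is irrational, then $\Delta(\bi,\prec,\lambda)$ is not a rational polytope for any regular $\lambda$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the group of monomials, with rational exponents, in the variables $z_l$ with $l\neq k,m$. We work in the field of fractions of $\CC[\mathcal K][z_k^{\pm1},z_m^{\pm1}]$. By Lemma \ref{val} (i), distinct monomials in the cluster have distinct values. So $\nu$ extends to this field, with values in $\QQ^N$. Let $\pi$ take the coefficients of $\nu(z_k)$ and $\nu(z_m)$ with respect to the basis $\nu(z_1),\dots,\nu(z_N)$. Then $\pi(\nu(\mathcal K))=0$.

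Put
\[
X_1:=\hy_m^{-1/b}\in z_k\mathcal K,\qquad X_2:=\hy_k^{1/c}\in z_m\mathcal K .
\]
The order on $\ZZ^2$ pulled back by $u\mapsto\nu(X^u)$ refines $(-p,-q)$. Let $M$ be the corresponding monoid.

By (\ref{mut-z}) and (\ref{mut-y}), the mutation at $k$ gives
\[
z_k'\in X_3\mathcal K,\qquad \hy_k'=X_2^{-c},\qquad \hy'_m=X_3^b .
\]
This is the same situation with the roles of $k$ and $m$ exchanged. The mutation at $m$ is similar and produces $X_0$. By induction, the alternating mutations at $k$ and $m$ produce exactly the pairs $(X_r,X_{r+1})$, $r\in\ZZ$, up to factors in $\mathcal K$.

By Theorem \ref{bfz} (i), $\cA$ is contained in $\bigcap_r\CC[\mathcal K][X_r^{\pm1},X_{r+1}^{\pm1}]=\CC[\mathcal K]\otimes A(b,c)$, and each $X_r$ lies in $\cA\cdot\mathcal K$. Hence
\[
E:=\CC[\mathcal K]\cdot\cA=\CC[\mathcal K]\otimes A(b,c).
\]
We compute $\pi(\nu(E))$ in two ways.

First, the products of elements of $\mathcal K$ with the basis elements of Theorem \ref{llz} form a basis of $E$. They have distinct values by Proposition \ref{prop2} (i). So $\pi(\nu(E))=M$.

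Second, every non-zero element of $E$ is a finite sum $\sum_j\kappa_jF_j$ with $F_j\in\cA\setminus\{0\}$ and $\kappa_j\in\mathcal K$. Since $z_l\in\cA$, we may collect terms so that the $\kappa_j$ are distinct modulo the monomials with integral exponents. The summands then have distinct values modulo $\ZZ^N$. Hence $\pi(\nu(E))=\pi(\nu(\cA))$. The frozen variables lie in $\mathcal K$, so the remark after Theorem \ref{bfz} gives $\pi(\nu(\cA))=\pi(\nu(R))$.

Thus $\pi(\Gamma_\infty(\bi,\prec))=M$. The last assertions follow from Proposition \ref{prop2} and Lemma \ref{reduce}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm2}}\label{pf2}

Put $m:=\km$. Since $\bi$ is adapted, each neighbour $j$ of $i$ occurs at exactly one position $l_j$ between $m$ and $k$, and $k<l_j^{(+)}<\kp$. The positions $m$, $k$ and $l_j$ are exchangeable. By (\ref{b-explicit}),
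\[
b_{ml_j}=-a_{ij},\quad b_{l_jk}=-a_{ji},\quad b_{kl_j}=a_{ij},\quad b_{l_jm}=a_{ji},\quad b_{mk}=-1,\quad b_{km}=1 .
\]
The Dynkin diagram is a tree, so $b_{l_jl_{j'}}=0$ for distinct neighbours $j,j'$.

We mutate once at each $l_j$. By (\ref{mut-b}) and (\ref{mut-y}), the new seed satisfies
\[
b'_{mk}=-1+\sum_{j\neq i}a_{ij}a_{ji}=2,\qquad b'_{km}=-2,
\]
\[
\hy'_m=\frac{t_m}{t_k}\prod_j(1+\hy_{l_j})^{-a_{ji}},\qquad
\hy'_k=\frac{t_k}{t_{\kp}}\prod_j(1+\hy_{l_j}^{-1})^{a_{ji}} .
\]
For $\theta=(2,\dots,2)-e_k$ we have $\omega_\theta(\hy_{l_j})=0$. Hence $\omega_\theta(\hy'_m)=1$ and $\omega_\theta(\hy'_k)=-1$. So Proposition \ref{proj} applies with $b=c=2$ and $p=q=\frac12$, and every order refining $\theta$ is bad.

If $\sigma(1)=k$, then $\prec_\sigma$ agrees, on vectors of equal total degree, with an order refining $\theta$. The ring $R$ is graded by total degree, so the two orders give the same monoid. \qed

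\subsection{Proofs of Theorem \ref{thm1} (ii) and Theorem \ref{thm3}}

\begin{lem}\label{pairs}
In the types of Theorem \ref{thm1} (ii), some seed has an exchangeable pair with $|b_{km}b_{mk}|\geq4$. In the types of Theorem \ref{thm3}, some seed has an exchangeable pair with $|b_{km}b_{mk}|>4$.
\end{lem}

\begin{proof}
By Theorem \ref{bfz} (ii) we may choose the reduced word. For a skew-symmetric submatrix, we draw $b_{lk}$ arrows from $l$ to $k$ when $b_{lk}>0$.

\vspace{1mm}
\noindent
\underline{Case 1. $\frg$ is not of type A.}
Take the power of a bipartite Coxeter word, a node $i$ as in Theorem \ref{thm2}, and its second occurrence $k$. The first claim was shown in \ref{pf2}.

In the types of Theorem \ref{thm3} we have $h\geq8$. So $i$ occurs at least four times, and $\kp$ is exchangeable. We have $b_{\kp l_j}=0$ for all $j$. Hence the seed constructed in \ref{pf2} contains the full subquiver
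\[
m\rightrightarrows k\leftarrow\kp .
\]
Mutating at $\kp$, $k$ and $m$, in this order, produces three arrows between $k$ and $\kp$.

\vspace{1mm}
\noindent
\underline{Case 2. $\frg$ is of type ${\rm A}_n$ with $n\geq5$.}
Take $(i_1,i_2,\dots)=(1,\dots,n,\,1,\dots,n-1,\,\dots,\,1)$, and write $(s,i)$ for the $s$-th occurrence of $i$. It is exchangeable if and only if $s+i\leq n$. By (\ref{b-explicit}), the arrows between exchangeable positions are
\[
(s,i)\to(s,i+1),\qquad (s,i+1)\to(s+1,i),\qquad (s+1,i)\to(s,i).
\]
Hence the quiver contains the full subquiver
\[
(1,2)\to(1,3)\leftarrow(2,3)\to(3,2)\leftarrow(3,1)\to(2,1)\leftarrow(1,2).
\]
This is a cycle which is not cyclically oriented. By \cite[Theorem 1.8, Proposition 9.7]{FZ2}, its mutation class contains a multiple arrow.

If $n\geq6$, we add the vertex $(2,4)$. Among the six vertices it is joined only to $(2,3)$. We obtain a connected acyclic quiver with seven vertices which is neither Dynkin nor extended Dynkin. Its mutation class is infinite by \cite{BR}, so the numbers of arrows in it are unbounded.
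\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm1} (ii).}
Take a seed and a pair as in Lemma \ref{pairs}, labelled so that $b_{mk}=c>0$ and $b_{km}=-b$. By Lemma \ref{val} (ii), there is $\theta\in\ZZ^N$ with
\[
\omega_\theta(z_k)=-c,\qquad \omega_\theta(z_m)=-2,\qquad \omega_\theta(z_l)=0\quad(l\neq k,m).
\]
Then $(p,q)=(c,2)$, which satisfies (\ref{cond}). By Lemma \ref{val} (iii) we may add a multiple of $(1,\dots,1)$ and assume $\theta\in\ZZ_{>0}^N$. Now Proposition \ref{proj} applies. \qed

\vspace{2mm}
\noindent
\emph{Proof of Theorem \ref{thm3}.}
Take a pair with $bc>4$. Let $\Theta$ be the set of $\theta\in\RR_{>0}^N$ for which $p,q>0$ and $D<0$. It is an open cone, and it is non-empty by the previous proof. In the coordinates $\omega_\theta(z_l)$, the functions $p$ and $q$ are linear and linearly independent. By Lemma \ref{val} (ii), the set where $p/q$ is rational has measure zero. Both claims follow from Proposition \ref{proj}. \qed

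\subsection{Proof of Theorem \ref{thm1} (i)}

There are finitely many seeds. We allow negative powers of the frozen variables in cluster monomials, and use the following known facts \cite{FZ4,GHKK}. In finite type, the cluster monomials form a basis $\mathcal B$ of $\cA$. With respect to any seed, each element of $\mathcal B$ has the form $z^gF(\hy)$, where $F$ is a polynomial with constant term $1$. Distinct elements of $\mathcal B$ have distinct vectors $g$.

\vspace{1mm}
\noindent
\underline{Step 1.} \emph{For every $\theta\in\RR^N$ there is a seed with $\omega_\theta(\hy_k)\geq0$ for all exchangeable $k$.}

For each seed, these inequalities define a closed piecewise linear cone with non-empty interior. Suppose that exactly one of them, the $k$-th, is an equality at $\theta$. By (\ref{mut-y}), the cones of the seed and of its mutation at $k$ together form a neighbourhood of $\theta$. So the union of all the cones is closed, and it is open outside finitely many polyhedral sets of codimension two. Hence it is all of $\RR^N$.

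\vspace{1mm}
\noindent
\underline{Step 2.} \emph{For every order, $\nu$ is injective on $\mathcal B$.}

Write the finitely many functions $\hy_k$ of all seeds as ratios of polynomials in $t$. Choose $\theta$ which orders all exponents in these polynomials strictly, and in the same way as $\prec$. For the seed of Step 1 we then have $\nu(\hy_k)\succeq0$, and hence $\nu(\hy_k)\succ0$ by Lemma \ref{val} (i). Thus $\nu(z^gF(\hy))=\sum_lg_l\nu(z_l)$, and these values are distinct.

\vspace{1mm}
\noindent
\underline{Step 3.}
By Theorem \ref{bfz} (ii), the basis $\mathcal B$ does not depend on the reduced word. So Step 2 holds in the coordinates of every reduced word $\mathbf j=(j_N,\dots,j_1)$. In these coordinates, let ${\rm ord}_{\mathbf j}$ and $\deg_{\mathbf j}$ be the lowest and the highest exponent of $t_1$. Apply Step 2 to orders refining $\pm e_1$. It follows that ${\rm ord}_{\mathbf j}$ (resp.\ $\deg_{\mathbf j}$) of a linear combination of elements of $\mathcal B$ is the minimum (resp.\ maximum) over the elements which occur.

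The function $t_1$ is a coordinate on the generic fibre of the $\mathbb P^1$-fibration of $G/B$ associated with $j_1$. So $t_1=0$ defines the Schubert divisor of $j_1$, and $t_1=\infty$ defines the opposite Schubert divisor. As $j_1$ runs over $I$, these are all the components of $G/B\setminus U^\circ$. By the Borel--Weil theorem,
\[
R(\lambda)=\{F\in\cA\mid {\rm ord}_{\mathbf j}F\geq0,\ \deg_{\mathbf j}F\leq\langle h_{j_1},\lambda\rangle\ \text{ for all }\mathbf j\}.
\]
Hence $R(\lambda)$ is spanned by the cluster monomials which it contains. By Step 2, $\Gamma(\bi,\prec)$ consists of the pairs $(\lambda,\nu(F))$ with $F\in\mathcal B\cap R(\lambda)$.

For a fixed cluster, the condition $F\in R(\lambda)$ is a finite system of integral linear inequalities on $\lambda$ and the exponents of $F$. By Gordan's lemma, $\Gamma(\bi,\prec)$ is a finite union of finitely generated submonoids. So it is finitely generated. \qed

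\subsection{Proof of Theorem \ref{thm4}}

We encode a product of elementary matrices by a sparse matrix. This is the linear algebra behind the duality between strict gammoids and transversal matroids \cite{IP}. We also use the following elementary fact. If a monoid is finitely generated, then so is each of its \emph{faces}, that is, each submonoid on which a non-negative additive function vanishes.

Fix a reduced word $\bi$ for $\mathfrak{sl}_6$, where $N=15$, and a bad monomial order $\prec_0$ given by Theorem \ref{thm1}. Write $R_0$ for the corresponding ring $R$, and $\Gamma_0:=\Gamma_\infty(\bi,\prec_0)$. The ring $R_0$ is generated by the entries of the $6\times6$ matrix $y_\bi(t)$.

Apply the fifteen factors of $y_\bi(t)$ one after another to a column vector $(\xi_1,\dots,\xi_6)$. The $k$-th factor adds $t_k$ times the $i_k$-th coordinate to the $(i_k+1)$-th coordinate. Call the new value $\xi_{6+k}$. We obtain fifteen linear equations
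\[
\xi_{6+k}-\xi_{\rho(k)}-t_k\xi_{\rho'(k)}=0\qquad(1\leq k\leq15),
\]
where $\xi_{\rho(k)}$ and $\xi_{\rho'(k)}$ are the previous values of the $(i_k+1)$-th and the $i_k$-th coordinate. Let $T^0$ be the $15\times21$ matrix of this system. Its entries $\pm1$, viewed as edges between rows and columns, form a disjoint union of paths.

Let $o(j)$ be the index of the final value of the $j$-th coordinate; thus $o(1)=1$. Put
\[
K_1:=\{1,\dots,6\},\qquad K_j:=(K_1\setminus\{j\})\cup\{o(j)\}\quad(2\leq j\leq6),\qquad J:=\bigcup_jK_j .
\]
For a six-element set $K$ of columns, let $[K]$ denote the maximal minor omitting these columns. The kernel of $T^0$ is spanned by the columns of a $21\times6$ matrix $\Phi$. The rows $K_1$ of $\Phi$ form the identity matrix, and the rows $o(1),\dots,o(6)$ form $y_\bi(t)$. Up to sign, $[K](T^0)$ is the minor of $\Phi$ with rows $K$. So the functions $[K](T^0)$ with $K\subset J$ generate $R_0$, and $[K_j](T^0)=\pm1$ for all $j$.

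Let $T^1$ be the matrix with independent variables at the non-zero positions of $T^0$ and with zeros elsewhere. Let $\mathcal P_1$ be the algebra generated by the $[K](T^1)$ with $K\subset J$. It is graded by the degrees in the rows and in the columns, and \emph{homogeneous} will refer to this grading. The \emph{$t$-part} of an exponent is its restriction to the positions of the entries $-t_k$.

\begin{lem}\label{sparse}
Suppose that exponents are ordered by comparing their $t$-parts with $\prec_0$, and by any monomial order in case of a tie. Then taking $t$-parts maps $\nu(\mathcal P_1)$ onto $\Gamma_0$. In particular, $\nu(\mathcal P_1)$ is not finitely generated.
\end{lem}

\begin{proof}
The positions of the entries $\pm1$ form a forest. So an exponent is determined by its $t$-part together with its row and column sums. Hence, for a non-zero homogeneous $F\in\mathcal P_1$, no cancellation occurs in $F(T^0)$. The $t$-part of $\nu(F)$ is therefore the lowest exponent of $F(T^0)\in R_0$.

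Conversely, every element of $\Gamma_0$ is the lowest exponent of a weight vector $H\in R_0$. It remains to write $H=F(T^0)$ with $F$ homogeneous. Let $\epsilon_1,\dots,\epsilon_6$ be the weights of $\CC^6$, and let $\chi:\ZZ^J\to\ZZ^6/\ZZ(\epsilon_1+\dots+\epsilon_6)$ send the basis vectors $j$ and $o(j)$ to $\epsilon_j$. If $t_k$ has weight $-\alpha_{i_k}$, then $[K](T^0)$ has weight $\chi(\mathbf 1_K)$. The kernel of $\chi$ is spanned by $\mathbf 1_{K_1},\dots,\mathbf 1_{K_6}$.

Write $H$ as a linear combination of products of the $[K](T^0)$, all of the same weight. The sums $\sum\mathbf 1_K$ of these products differ by elements of $\ker\chi$. We multiply the products by suitable powers of the $[K_j](T^0)=\pm1$ to make all these sums equal. This gives the required $F$.
\end{proof}

\noindent
\emph{Proof of (i).}
Let $\mathcal P$ be the algebra of maximal minors of a generic $15\times21$ matrix. We order exponents first by their total degree in the variables at the zero positions of $T^0$, and then as in Lemma \ref{sparse}.

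In a product of $d$ maximal minors, each column has degree at most $d$. Equality holds for all columns outside $J$ if and only if all factors are of the form $[K]$ with $K\subset J$. Hence $\nu(\mathcal P_1)$ is the face of $\nu(\mathcal P)$ on which the zero positions do not occur and the columns outside $J$ have degree $d$. By Lemma \ref{sparse}, $\nu(\mathcal P)$ is not finitely generated.

Since $\mathcal P$ is graded, its lowest exponents are its initial exponents for the monomial order which compares total degrees first and then reverses our order. This proves (i) for $(r,s)=(15,21)$. For larger sizes, we take the block sum of $T^0$ with an identity matrix and append zero columns. We keep the same set $J$, and require degree $d$ in the columns of the identity block as well. The same argument applies.

\vspace{2mm}
\noindent
\emph{Proof of (ii).}
Let $\mathfrak{sl}_{36}\subset\frg$ correspond to the subdiagram ${\rm A}_{35}$, and let $\Lambda$ be the fundamental weight of $\frg$ for its $21$st node. Place $T^1$ in the lower left $15\times21$ block of $\mathfrak{sl}_{36}$. The root vectors of this block commute. So, for any enumeration $S$, setting all the other variables to zero turns $y_S(t)$ into
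\[
\begin{pmatrix}1&0\\ T^1&1\end{pmatrix}\in SL_{36},
\]
after a rescaling of the variables. The space $R(d\Lambda)$ then restricts onto the span of the products of $d$ minors of $T^1$, of all sizes from $0$ to $15$.

We order exponents first by their total degree in the variables which were set to zero, then as in Lemma \ref{sparse}, and finally by any monomial order. This is a monomial order $\prec$. We pass to faces of $\Gamma(S,\prec)$ by imposing, in succession, the following conditions:
\begin{enumerate}
\item[(1)] $\lambda=d\Lambda$ for some $d$;
\item[(2)] only the variables of $T^1$ occur;
\item[(3)] the total degree takes its maximal value $15d$;
\item[(4)] each column outside $J$ has its maximal degree $d$.
\end{enumerate}
The last face is isomorphic to $\nu(\mathcal P_1)$. By Lemma \ref{sparse}, $\Gamma(S,\prec)$ is not finitely generated. \qed

\end{document}
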